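# Packing alternating patterns in binary sequences, and the constant 4/e

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon found the maximum density of the subsequence 1010 in a long binary word. We solve this problem for alternating patterns of every length $k$. The optimizer is unique, has exactly three pieces, and is given by an explicit polynomial boundary value problem. It beats a random word by the factor $4/e+(-1)^k/(ek)+O(k^{-2})$. We also show that every binary pattern of length $k$ can be packed with density greater than $(4/e)2^{-k}$, and that $4/e$ is best possible. Finally, we answer Kenyon's questions on semialgebraicity, analyticity and uniqueness.

## 1. Introduction

Limits of long binary words are measurable functions $f:[0,1]\to[0,1]$, up to null sets [HKP, K]. Put $f_1=f$ and $f_0=1-f$. The density of a pattern $w\in\{0,1\}^k$ and the entropy of $f$ are
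$$\rho_w(f)=k!\int_{t_1<\dots<t_k}\prod_i f_{w_i}(t_i)\,dt,\qquad \operatorname{Ent}(f)=\int_0^1S(f(t))\,dt,$$
where $S(u)=-u\log u-(1-u)\log(1-u)$. For a finite set $W$ of patterns, $\mathcal E_W$ is the set of attainable vectors $(\rho_w(f))_{w\in W}$.

A *path* is a continuous curve $(x,y)$ from the origin with both coordinates nondecreasing. It is *normalized* if it ends at $(1,1)$. For $0<\rho<1$, functions with $\rho_1(f)=\rho$ correspond bijectively to normalized paths through
$$x(t)=\frac1\rho\int_0^tf,\qquad y(t)=\frac1{1-\rho}\int_0^t(1-f),\qquad t=\rho x+(1-\rho)y.$$
Let $I_w(\gamma)$ be the iterated integral along $\gamma$, with $dx$ for each 1 of $w$ and $dy$ for each 0. If $w$ has $m$ ones and $n$ zeros, then
$$\rho_w(f)=k!\,\rho^m(1-\rho)^nI_w(\gamma).\tag{1}$$
So the maximum of $\rho_w$ given $\rho_1=\rho$ is $C_w\rho^m(1-\rho)^n$, where $C_w=k!\max I_w$ over normalized paths [K, Theorem 4.1].

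### Previous results

Kenyon [K, Theorem 4.2] showed that $C_{1010}=12/e^2$ and found the optimizer. He also computed $C_w$ for patterns with at most three runs (see also Menon and Singh [MS]), and sketched computations for 11010, 10110 and 10101. He found entropy maximizers for the patterns $1^j0$. Bruda [B] bounds subsequence counts in terms of the runs of the host word. I know of no earlier determination of $C_w$ for a pattern with more than five runs.

Kenyon asked whether the entropy is analytic, and its maximizer unique, in the interior of $\mathcal E_W$ (his Question 2). He also asked whether $\mathcal E_W$ is always semialgebraic (his Question 3).

### New results

Let $\tau_k=1010\cdots$ have length $k=2n+\varepsilon$, with $\varepsilon\in\{0,1\}$. It has $n$ zeros and $m=n+\varepsilon$ ones. Write $C_k=C_{\tau_k}$.

**Theorem 1.** Let $k\ge4$.

**(a)** Exactly one normalized path $\gamma_k$ maximizes $I_{\tau_k}$. It consists of a horizontal segment of length $\alpha_k>0$, a real-analytic arc of finite positive slope, and a final segment of length $\alpha_k$. The final segment is vertical for even $k$ and horizontal for odd $k$.

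**(b)** For functions $a_i,b_i$ on $[0,T]$, $1\le i\le k-2$, put $a_0=b_0=1$ and
$$p=\sum_{i\text{ even}}a_ib_{k-3-i},\qquad q=\sum_{i\text{ odd}}a_ib_{k-3-i}\qquad(0\le i\le k-3).$$
The boundary value problem
$$\begin{gathered}
a_i'=\begin{cases}q\,a_{i-1}&i\text{ odd},\\ p\,a_{i-1}&i\text{ even},\end{cases}\qquad
b_i'=\begin{cases}-q\,b_{i-1}&k-i\text{ even},\\ -p\,b_{i-1}&k-i\text{ odd},\end{cases}\\
(a_1,\dots,a_{k-2})(0)=(\alpha,0,\dots,0),\qquad (b_1,\dots,b_{k-2})(T)=(\beta,0,\dots,0),\\
b_{k-2}(0)=\alpha b_{k-3}(0),\qquad \alpha+\varepsilon\beta+\int_0^Tq=(1-\varepsilon)\beta+\int_0^Tp=1
\end{gathered}\tag{2}$$
has exactly one solution with $\alpha,\beta,T>0$ and $p,q>0$. For this solution $\alpha=\beta=\alpha_k$, the arc is given by $x'=q$, $y'=p$, and
$$C_k=\frac{k!}{n}\,\alpha^2p(0).$$

**(c)** As $k\to\infty$, we have $\alpha_k=1/k+O(k^{-2})$, the slope of the arc is uniformly $1+O(1/k)$, and
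$$C_k=\frac4e+\frac{(-1)^k}{ek}+O(k^{-2}).$$

The case $k=4$ is Kenyon's theorem. Section 4 solves (2) for $k=4,5$ and reduces $k=6$ to two equations for an elliptic function. For larger $k$ the exact answer is the characterization (2); no elementary formula is claimed.

Theorem 1 gives a sharp result about all patterns.

**Theorem 2.** Every $w\in\{0,1\}^k$, $k\ge2$, satisfies $\max_f\rho_w(f)>(4/e)2^{-k}$. Moreover,
$$\min_{w\in\{0,1\}^k}\max_f\rho_w(f)=2^{-k}\Big(\frac4e+\frac1{ek}+O(k^{-2})\Big).$$

Uniqueness persists from the maximum density down to the random density.

**Theorem 3.** Let $k\ge4$, $0<\rho<1$ and $1\le c\le C_k$. Exactly one $f$ maximizes entropy subject to $\rho_1=\rho$ and $\rho_{\tau_k}=c\rho^m(1-\rho)^n$.

The last theorem answers Questions 2 and 3 negatively. Part (a) also refines $C_{1010}=12/e^2$, which is its extreme case $c=1/e$.

**Theorem 4.** **(a)** The region $\mathcal E_{\{1,10,1010\}}$ consists of the points
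$$\big(\rho,\ 2\rho(1-\rho)(c-c\log c),\ \rho^2(1-\rho)^2b\big),\qquad \rho,c\in[0,1],\quad 0\le b\le12(c\log c)^2,$$
where $0\log0=0$. It is not semialgebraic.

**(b)** For $W=\{1,1101,0010\}$, the point $(\frac12,\frac1{16},\frac1{16})$ is interior to $\mathcal E_W$, and the maximal entropy is not differentiable there. For all small $\eta\ne0$, the interior point $(\frac12,\frac1{16}+\eta,\frac1{16}+\eta)$ has at least two entropy maximizers.

The main idea is that alternating pattern counts are elementary symmetric functions of the eigenvalues of a positive operator. This makes the optimization problem log-concave.

## 2. Log-concavity

Following [K], encode a normalized path by the probability measure $\nu$ on $[0,1]$ obtained by pushing $dy$ forward under $x$. The path is the completed graph of the distribution function of $\nu$. Integrating out the ones gives $I_{\tau_{2j+\varepsilon}}=E_j(\nu)$, where $E_0=1$ and
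$$E_j(\nu)=\int_{x_1<\dots<x_j}x_1(x_2-x_1)\cdots(x_j-x_{j-1})(1-x_j)^\varepsilon\,d\nu^{\otimes j}.\tag{3}$$
We use (3) for all finite positive measures. Put $Z=\{0\}$ if $\varepsilon=0$ and $Z=\{0,1\}$ if $\varepsilon=1$. Mass on $Z$ does not affect $E_j$.

In $L^2[0,1]$ define
$$\varphi_x=\mathbf 1_{[0,x]}-\varepsilon x,\qquad A_\nu=\int\varphi_x\otimes\varphi_x\,d\nu(x).$$
The operator $A_\nu$ is positive, trace class, and linear in $\nu$.

For $0=x_0\le x_1<\dots<x_j$, let $d_i=x_i-x_{i-1}$. The vectors $\varphi_{x_i}-\varphi_{x_{i-1}}$ have Gram matrix $\operatorname{diag}(d)-\varepsilon dd^{\mathsf T}$. Its determinant is the integrand of (3). (This is the classical determinant of the Green function of a string, as in Gantmacher and Krein's theory.) Fredholm's formula now gives
$$E_j(\nu)=\frac1{j!}\int\det\big(\langle\varphi_{x_i},\varphi_{x_l}\rangle\big)\,d\nu^{\otimes j}=\sigma_j(A_\nu),\tag{4}$$
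where $\sigma_j$ is the $j$th elementary symmetric function of the eigenvalues. In particular, $E_j$ is weakly continuous.

Let $\mathcal K=\{\nu:E_n(\nu)>0\}$, a convex cone, and put $r_j=E_j/E_{j-1}$.

**Lemma 5.** For $1\le j\le n$, the function $r_j$ is concave, homogeneous of degree one, and nondecreasing on $\mathcal K$. The function $\log E_n$ is concave. Its midpoint inequality for $\nu_0,\nu_1\in\mathcal K$ is strict unless $\nu_0=\nu_1$ off $Z$.

*Proof.* The Marcus–Lopes inequality [ML] states that $h=\sigma_j/\sigma_{j-1}$ satisfies $h(u+v)\ge h(u)+h(v)$ for positive vectors $u,v\in\mathbb R^d$, $d\ge j$. Thus $h$ is concave and symmetric.

Let $A,B$ be positive definite matrices, written in an eigenbasis of $A+B$. The diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalue vector. Therefore
$$h(A+B)\ge h(\operatorname{diag}A)+h(\operatorname{diag}B)\ge h(A)+h(B).$$
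Approximation in trace norm extends this to the operators $A_\nu$, $\nu\in\mathcal K$. Since $r_j$ is homogeneous, it is concave. For a positive measure $\mu$, the function $s\mapsto r_j(\nu+s\mu)$ is concave and positive on $[0,\infty)$, hence nondecreasing.

It follows that $\log E_n=\sum_{j\le n}\log r_j$ is concave. Equality at the midpoint forces each $r_j$ to take the same value at $\nu_0$, at $\nu_1$ and at their midpoint. As $n\ge2$, the same then holds for $\operatorname{tr}A_\nu^2=E_1^2-2E_2$. The parallelogram law gives $A_{\nu_0}=A_{\nu_1}$. For smooth $u,v$ vanishing on $Z$ we have $\langle A_\nu u',v'\rangle=\int uv\,d\nu$. Hence $\nu_0=\nu_1$ off $Z$. ∎

By compactness, $E_n$ has a maximizer among probability measures. A maximizer has no mass on $Z$, since deleting that mass and renormalizing would increase $E_n$. By Lemma 5 **the maximizer is unique**. Call its path $\gamma_k$.

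Define the continuous function $\Phi_\nu(x)=\frac{d}{ds}E_n(\nu+s\delta_x)\big|_{s=0}$. It vanishes on $Z$ and satisfies $\int\Phi_\nu\,d\nu=nE_n(\nu)$. For $\nu,\mu\in\mathcal K$, concavity gives
$$\log E_n(\mu)-\log E_n(\nu)\le\frac1{E_n(\nu)}\int\Phi_\nu\,d(\mu-\nu).\tag{5}$$
We obtain a criterion of the Kiefer–Wolfowitz type familiar from optimal design.

**Lemma 6.** A probability measure $\nu\in\mathcal K$ is the maximizer if and only if $\Phi_\nu$ attains its maximum at every point of $\operatorname{supp}\nu$. That maximum is then $nE_n(\nu)$.

*Proof.* Sufficiency follows from (5). For necessity, differentiation towards $\delta_x$ gives $\Phi_\nu(x)\le nE_n(\nu)$ for all $x$. The right side is the $\nu$-average of $\Phi_\nu$, so equality holds on the support. ∎

## 3. Proof of Theorem 1(a) and (b)

### Identities along a path

Fix a point on any path. Let $a_i$ be the iterated integral of the first $i$ letters of $\tau_k$ over the part before this point. Let $b_i$ be that of the last $i$ letters over the part after it. These functions are continuous along the path, $a_0=b_0=1$, and
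$$da_i=\begin{cases}a_{i-1}\,dx&i\text{ odd},\\a_{i-1}\,dy&i\text{ even},\end{cases}\qquad db_i=\begin{cases}-b_{i-1}\,dx&k-i\text{ even},\\-b_{i-1}\,dy&k-i\text{ odd}.\end{cases}\tag{6}$$
Put
$$P_l=\sum_{i\text{ even}}a_ib_{l-i},\qquad Q_l=\sum_{i\text{ odd}}a_ib_{l-i},\qquad D_l=P_l-Q_l.$$
Suppose $2\le l\le k$ and $l\equiv k\pmod 2$. Splitting the integral at the chosen point gives $I_{\tau_l}=P_l+Q_l$. Inserting a vertical segment of length $s$ there increases $I_{\tau_l}$ by $sQ_{l-1}$. In particular, $Q_{k-1}=\Phi_\nu(x)$ on a normalized path.

Abbreviate $\Phi=Q_{k-1}$, $D=D_{k-2}$, $p=P_{k-3}$ and $q=Q_{k-3}$. By (6) and the product rule,
$$d\Phi=D\,dx,\qquad dD=2(q\,dy-p\,dx),\qquad dq=D_{k-4}\,dx,\qquad dp=-D_{k-4}\,dy.\tag{7}$$

We also need the following positivity statement:
$$\text{if } I_{\tau_k}>0,\ a_1>0\text{ and }b_1>0,\text{ then }p,q>0.\tag{8}$$
Indeed, $a_jb_{k-j}>0$ for some $j$. Positivity of $a_i$ or $b_i$ implies positivity for all smaller indices. Since $a_1,b_1>0$, we may therefore take $1\le j\le k-1$. Then $a_ib_{k-3-i}>0$ for $\max(0,j-3)\le i\le\min(j,k-3)$, and this range contains both parities.

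### A sufficient condition

Call a path *three-piece* if it consists of a horizontal segment, a $C^1$ graph of positive slope, and a segment in the direction of the last letter of $\tau_k$, all of positive length.

**Lemma 7.** A three-piece path with $D=0$ on its arc equals $\gamma_k$ after rescaling the axes.

*Proof.* Rescaling multiplies $D$ by a positive constant, so assume the path is normalized. By (7), $\Phi$ is constant on the arc and on a final vertical segment. On a horizontal end segment $\Phi''=-2p\le0$, and $\Phi'=0$ where the segment meets the arc. So $\Phi$ is maximal on the support of $\nu$, and Lemma 6 applies. ∎

### The shape of the maximizer

Let $\nu$ be the maximizer and $\alpha=\min\operatorname{supp}\nu$. Since $\Phi(0)=0$, Lemma 6 gives $\alpha>0$. The part of $\gamma_k$ on $y=0$ is thus a segment of length $\alpha$.

For even $k$, the word $\tau_k$ is invariant under reversal combined with exchanging the letters. For odd $k$, it is invariant under reversal. By uniqueness, $\gamma_k$ is invariant under
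$$(x,y)\mapsto(1-y,1-x)\quad(k\text{ even}),\qquad (x,y)\mapsto(1-x,1-y)\quad(k\text{ odd}).\tag{9}$$
So $\gamma_k$ ends with a maximal segment of length $\alpha$ in the direction of the last letter.

Let $\Gamma$ be the closed part between the two end segments. It lies over $J=[\alpha,1-\varepsilon\alpha]$, the convex hull of $\operatorname{supp}\nu$. This interval is nondegenerate because $E_n>0$ and $n\ge2$. On $\Gamma$ we have $a_1,b_1\ge\alpha$, so $p,q>0$ by (8).

On a gap of $\operatorname{supp}\nu$ inside $J$ we would have $\Phi''=-2p<0$. This is impossible, because $\Phi$ is maximal at both ends of the gap. Hence $\operatorname{supp}\nu=J$.

Let $\xi\in J\cap(0,1)$, so that $\xi$ maximizes $\Phi$. At the lowest point of the path over $\xi$ we have $D=\Phi'(\xi-)\ge0$. At the highest we have $D=\Phi'(\xi+)\le0$. But on a vertical segment $dD=2q\,dy$ with $q>0$. So the two points coincide, and $D=0$ there.

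By continuity $D=0$ on all of $\Gamma$, and (7) gives $q\,dy=p\,dx$. Parametrize $\Gamma$ by $dt=dx/q$. Then $x'=q$ and $y'=p$, and (6) becomes the polynomial system in (2). So $\Gamma$ is analytic with slope $p/q\in(0,\infty)$. This proves (a).

At the start of the arc, $a_1=\alpha$ and $a_i=0$ for $i\ge2$. At that point, therefore,
$$p=b_{k-3},\qquad D=b_{k-2}-\alpha b_{k-3},\qquad \Phi=\alpha b_{k-2}.$$
So all the conditions in (2) hold, and on the arc
$$nE_n(\nu)=\Phi=\alpha^2p(0).\tag{10}$$
This is the formula for $C_k$. Note also that $pq$ is constant on the arc, by (7).

Conversely, take a solution of (2) with the stated positivity. Form the normalized three-piece path with end segments of lengths $\alpha,\beta$ and arc $x'=q$, $y'=p$. By (6) and induction on $i$, the given $a_i,b_i$ are its iterated integrals. We have $D(0)=0$, and $D'=0$ by (7). By Lemma 7 the path is $\gamma_k$. The path determines $\alpha$, $\beta$ and the parametrization $dt=dx/q$, so the solution is unique. This proves (b). ∎

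## 4. Lengths four, five and six

**Length four.** Here $q=a_1=\alpha e^t$ and $p=b_1=e^{-t}$, so $b_2(0)=\alpha T$. The boundary conditions give $T=1$ and $\alpha=1/e$. Hence $C_4=12/e^2$.

**Length five.** Here $q=x(1-x)$. As $pq$ is constant, $\nu$ has density proportional to $x^{-2}(1-x)^{-2}$ on $[\alpha,1-\alpha]$, and $p(0)=\int(1-x)\,d\nu=\frac12$. The condition $b_3(0)=\alpha b_2(0)$ reads $\int x(1-x)\,d\nu=\alpha$. This simplifies to $\log\frac{1-\alpha}\alpha=\frac1{1-\alpha}$. Then $C_5=30\alpha^2$, which proves the value sketched in [K].

**Length six.** For $\omega,\eta>0$ put $G(U)=\eta+(1+\omega)U-U^2$, and let $U(t)$ solve
$$U''=G(U)G'(U)-2\omega\eta,\qquad U(0)=1,\quad U'(0)=\omega-\eta.\tag{11}$$
Then $U'^2=G(U)^2-4\omega\eta U$, so $U$ is an elliptic function, possibly degenerate.

**Proposition 8.** Put $\theta=3/(2\omega)$. There is exactly one pair $\omega,\eta>0$ for which $U$ is finite and positive on $[0,\theta]$ and
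$$U'(\theta)=0,\qquad\int_0^\theta G(U)\,dt=\omega.$$
For this pair,
$$\alpha_6=\exp\Big(-\int_0^\theta\frac{G(U)}U\,dt\Big),\qquad C_6=240\,\eta\,\alpha_6^3.$$

*Proof.* Consider the system
$$x'=q,\quad v'=-p,\quad q'=qG'(xv),\quad p'=-pG'(xv),\qquad(x,v,q,p)(0)=(1,1,\omega,\eta).\tag{12}$$
With $U=xv$, differentiation gives $pq=\omega\eta$, $qv-px=U'$ and $qv+px=G(U)$. Hence $U$ solves (11). Conversely, a positive solution of (11) has $G(U)>|U'|$. It yields a positive solution of (12) through $x'/x=(G(U)+U')/(2U)$ and $v=U/x$. If $U(T-t)=U(t)$, these identities give
$$\int_0^Tvq\,dt=\int_0^{T/2}G(U)\,dt,\qquad\log x(T)=\int_0^{T/2}\frac{G(U)}U\,dt,\qquad p(T)=\omega v(T).\tag{13}$$

*Existence.* Stretch the $x$-axis of $\gamma_6$ by $1/\alpha_6$, and parametrize the new arc by $x'=q=Q_3$, $y'=p=P_3$. Put $v=1-y$, $\omega=b_2(0)=q(0)$ and $\eta=b_3(0)=p(0)$. Then $I_{10}=1+\omega$, so $D_2=I_{10}-2xv=G'(xv)$. Thus (7) gives (12), and (9) gives $U(T-t)=U(t)$.

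Integrating $P_3=b_3+a_2b_1$ against $dx$ over the whole path gives $2I_{1010}=\eta+\omega\eta T$. Also $I_{1010}=b_4(0)+b_3(0)=D(0)+2\eta$. Hence
$$2D(0)=\eta(\omega T-3).\tag{14}$$
As $D=0$, we get $T=2\theta$. Since $\int_0^Tvq\,dt=b_2(0)=\omega$ and $x(T)=1/\alpha_6$, (13) gives the integral condition and the formula for $\alpha_6$. Undoing the stretch turns $p(0)=\eta$ into $\alpha_6\eta$, so (10) gives $C_6$.

*Uniqueness.* Given a pair as in the statement, extend $U$ by reflection to $[0,T]$, where $T=2\theta$. Take the associated solution of (12). Form the three-piece path with arc $(x,1-v)$ and end segments of lengths $1$ and $v(T)$.

By (13), $I_{10}=1+\omega$, so $D_2=G'(U)$. By (7), $Q_3-q$ and $P_3-p$ are constant on the arc. Both vanish, because $Q_3(0)=b_2(0)=\omega$ and $P_3(T)=(I_{10}-U(T))v(T)=\omega v(T)$. Therefore $D$ is constant on the arc and (14) holds, so $D=0$. By Lemma 7 the path is the stretched $\gamma_6$, which determines $\omega$ and $\eta$. ∎

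## 5. Long patterns

### Proof of Theorem 1(c)

Let $k$ be large, $\nu$ the maximizer, $\alpha=\alpha_k$, and $g=p/q$ the density of $\nu$ on $J$. All implied constants are absolute. Unless indicated, $E_j$ and $r_j$ are evaluated at $\nu$. They are positive for every $j$.

**Step 1: spectral inequalities.** Take an orthonormal eigenbasis $(\psi_i)$ of $A_\nu$, including a basis of its kernel, with eigenvalues $\lambda_i$. Number the positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. A superscript $(i)$ means that $\lambda_i$ is omitted.

By Newton's inequalities, $r_j^{(i)}$ is nonincreasing in $j$. The identity $E_j=E_j^{(i)}+\lambda_iE_{j-1}^{(i)}$ shows that $r_j$ lies between $r_j^{(i)}$ and $r_{j-1}^{(i)}$, where $r_0^{(i)}=\infty$. Thus
$$r_{j+1}\le r_j^{(i)}\le r_j.\tag{15}$$

The functions $\Phi$ and $q$ are the derivatives of $E_n$ and $E_{n-1}$ in the direction $\delta_x$. By (4),
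$$\Phi=\sum_i\langle\varphi_x,\psi_i\rangle^2E_{n-1}^{(i)},\qquad q=\sum_i\langle\varphi_x,\psi_i\rangle^2E_{n-2}^{(i)}.$$
So $r_n\le\Phi/q\le r_{n-1}$ on the arc. Both $\Phi$ and $pq$ are constant there, so $g$ is a constant multiple of $(\Phi/q)^2$. Put $\kappa=r_{n-1}/r_n$. Using (10) as well, we get
$$\frac{\max g}{\min g}\le\kappa^2,\qquad r_n\le\alpha^2g(\alpha)\le r_{n-1}.\tag{16}$$

Let $\Lambda(r)=\sum_i\lambda_i/(\lambda_i+r)$. We have
$$\sum_i\frac{\lambda_i}{\lambda_i+r_j^{(i)}}=\sum_i\frac{\lambda_iE_{j-1}^{(i)}}{E_j}=j.$$
With (15), this gives $\Lambda(r_j)\le j\le\Lambda(r_{j+1})$, a form of Darroch's mean–mode inequality. Hence
$$\Lambda(r_n)-\Lambda(r_{n-1})\le2.\tag{17}$$

**Step 2: rough bounds.** By (3) and the AM–GM inequality, $E_j\le j^{-j}/j!\le(e/j^2)^j$. Both $r_j^j$ and $\lambda_j^j$ are at most $E_j$. So $r_j,\lambda_j\le e/j^2$.

Compare $\gamma_k$ with the normalized path made of a horizontal step $1/k$, a vertical step $1/k$, and a copy of $\gamma_k$ scaled by $1-1/k$. Optimality gives
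$$E_n\ge k^{-2}(1-1/k)^{k-2}E_{n-1}.$$
So $r_n\ge1/(ek^2)$. Therefore $r_n\asymp r_{n-1}\asymp k^{-2}$ and $\kappa=O(1)$.

The mean of $g$ on $J$ is $\bar g=(1-2\alpha)^{-\varepsilon}\ge1$. By (16), $g\ge\kappa^{-2}$ and $\alpha=O(1/k)$. In particular, $J\supset[\frac14,\frac34]$.

Let $h$ be a linear combination of the functions $\sin(2\pi l(x-\frac14))$, $1\le l\le j$, on $[\frac14,\frac34]$, extended by zero. Then
$$\langle A_\nu h',h'\rangle=\int h^2\,d\nu\ge(2\pi\kappa j)^{-2}\|h'\|_2^2.$$
By the min–max principle, $\lambda_j\ge(2\pi\kappa j)^{-2}$. So $\lambda_j\asymp j^{-2}$.

**Step 3: the slope.** Keep only the terms $n\le i\le2n$ in (17). This gives
$$2\ge(r_{n-1}-r_n)\sum_{i=n}^{2n}\frac{\lambda_i}{(\lambda_i+r_n)(\lambda_i+r_{n-1})}.$$
The sum is of order $k^3$. Hence $r_{n-1}-r_n=O(k^{-3})$, that is, $\kappa=1+O(1/k)$. Now (16) gives
$$g=1+O(1/k)\ \text{ uniformly},\qquad\alpha^2=r_n\,(1+O(1/k)).\tag{18}$$

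**Step 4: the end segments.** Replace the arc by its chord, and let $\bar\nu$ be the resulting measure. Rescale the axes so that the chord has displacement $(1,1)$. The end segments then have a common length $s$, and the path ends at $(X,Y)$, where
$$\begin{aligned}
&s=\tfrac{\alpha}{1-\alpha},&&X=Y=1+s&&(k\text{ even}),\\
&s=\tfrac{\alpha}{1-2\alpha},&&X=1+2s,\quad Y=1&&(k\text{ odd}).
\end{aligned}$$
At position $t\in[0,1]$ on the rescaled chord, through degree $k$,
$$\sum a_iz^i=(1+sz)e^{tz},\qquad\sum b_iz^i=(1+sz)e^{(1-t)z}.\tag{19}$$
Consequently, for $l=2j+\varepsilon\le k$,
$$E_j(\bar\nu)=\frac{F_l}{l!\,X^{j+\varepsilon}Y^j},\qquad F_l=1+2ls+l(l-1)s^2.\tag{20}$$
As $s=O(1/k)$, this gives $r_n(\bar\nu)=k^{-2}(1+O(1/k))$. Since $\kappa^{-2}\bar\nu\le\nu\le\kappa^2\bar\nu$, Lemma 5 gives the same estimate for $r_n(\nu)$. By (18), both $\alpha$ and $s$ equal $1/k+O(k^{-2})$.

**Step 5: the value.** Put $u=1-2t$. By (19), $P_{k-1}+Q_{k-1}$ is constant on the rescaled chord, and $P_{k-1}-Q_{k-1}$ is the coefficient of $z^{k-1}$ in $(1-s^2z^2)e^{uz}$. Hence on the chord
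$$\frac{\Phi_{\bar\nu}}{E_n(\bar\nu)}=\frac{k!\,Y}{F_k}Q_{k-1}=\text{const}-\frac{kY}{2F_k}\,u^{k-3}\big(u^2-(k-1)(k-2)s^2\big).$$
The last term is $O\big(k|u|^{k-3}(1-u^2+1/k)\big)$, so its $L^1(J)$ norm is $O(1/k)$. The measure $\nu-\bar\nu$ has total mass zero and density $g-\bar g=O(1/k)$ on $J$. Thus (5), applied at $\bar\nu$, gives
$$0\le\log E_n(\nu)-\log E_n(\bar\nu)=O(k^{-2}).$$

Put $\sigma=ks=1+O(1/k)$. Then $F_k=(1+\sigma)^2-\sigma^2/k$, and
$$\log F_k=2\log(1+\sigma)-\frac1{4k}+O(k^{-2}),\qquad\log(X^mY^n)=\sigma-\frac{1-\varepsilon}{2k}+O(k^{-2}).$$
The function $2\log(1+\sigma)-\sigma$ is stationary at $\sigma=1$, with value $\log(4/e)$. By (20),
$$\log C_k=\log\frac4e+\frac{(-1)^k}{4k}+O(k^{-2}).$$
This proves (c). ∎

### Proof of Theorem 2

Let $h=1/(2k+2)$. Take $f=w_1$ on $[0,h]$, $f=w_k$ on $[1-h,1]$, and $f=\frac12$ in between. Each letter has mass $kh$ in the middle interval. Count only occurrences with at most one letter in each end interval:
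$$\rho_w(f)\ge(kh)^k+2kh(kh)^{k-1}+k(k-1)h^2(kh)^{k-2}=2^{-k}\,\frac{4-1/k}{(1+1/k)^k}.$$
The last fraction is $4/e+1/(ek)+O(k^{-2})$. It exceeds $4/e$ for $k\ge2$, because
$$\log\Big(1-\frac1{4k}\Big)+1-k\log\Big(1+\frac1k\Big)\ge-\frac1{4k-1}+\frac1{2k}-\frac1{3k^2}>0.$$

For the matching upper bound take $w=\tau_k$. By (1),
$$\max_f\rho_{\tau_k}(f)=C_k\frac{m^mn^n}{k^k}=2^{-k}C_k\Big(1+\frac\varepsilon{2k}+O(k^{-2})\Big).$$
By Theorem 1(c), this is $2^{-k}(4/e+1/(ek)+O(k^{-2}))$ for both parities. ∎

## 6. Limit shapes and feasible regions

The set of word limits is weakly compact in $L^2$. Pattern densities are weakly continuous on it, and entropy is weakly upper semicontinuous. So every feasible set of closed density constraints has an entropy maximizer.

### Proof of Theorem 3

For $c=1$, Jensen's inequality shows that $f\equiv\rho$ is the unique maximizer. Assume $c>1$.

Let $g$ be the density of the absolutely continuous part of $\nu$. On $\{f>0\}$ we have $dx=f\,dt/\rho$ and $\rho/f=\rho+(1-\rho)g(x)$ almost everywhere. The set $\{f=0\}$ contributes no entropy and has null image under $x$. Therefore
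$$\operatorname{Ent}(f)=\int_0^1\Psi(g(x))\,dx,\qquad\Psi(g)=(\rho+(1-\rho)g)\,S\Big(\frac\rho{\rho+(1-\rho)g}\Big).$$
The derivative $\Psi'(g)=(1-\rho)\log\big(1+\frac\rho{(1-\rho)g}\big)$ is positive and decreasing. So entropy is concave in $\nu$.

Maximize entropy over probability measures with $E_n\ge c/k!$. This set is convex by Lemma 5. Every maximizer has two properties.

- It satisfies $E_n=c/k!$. Otherwise, mixing in a little Lebesgue measure would keep the constraint and increase the entropy.
- It has no mass on $Z$. Otherwise, spreading that mass uniformly would increase the entropy without decreasing $E_n$.

The midpoint of two distinct maximizers would also be a maximizer. By the second property and Lemma 5, it would have $E_n>c/k!$, contradicting the first. So the maximizer is unique, and it satisfies the equality constraint. ∎

### Proof of Theorem 4(a)

Take $\varepsilon=0$ and put $u(x)=\nu((x,1])$. Then $I_{10}=E_1=\int_0^1u\,dx$. By (4),
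$$2I_{1010}=E_1^2-\iint\min(x,x')^2\,d\nu\,d\nu=E_1^2-2\int_0^1xu(x)^2\,dx.$$
There is a unique $c\in[0,1]$ with $E_1=c-c\log c$. The function $u_c(x)=\min(1,c/x)$ on $(0,1)$ is the tail function of a probability measure, and $\int u_c=E_1$. It minimizes $xu^2-2cu$ pointwise over $u\in[0,1]$. Hence
$$\int xu^2\ge\int xu_c^2=\tfrac12c^2-c^2\log c.$$
This gives $I_{1010}\le\frac12(c\log c)^2$, with equality for $u_c$.

The measure $(1-E_1)\delta_0+E_1\delta_1$ has the same $E_1$ and has $I_{1010}=0$. Convex combinations of the two measures attain all intermediate values. Now (1) gives the stated region; the cases $\rho\in\{0,1\}$ are trivial.

If the region were semialgebraic, the upper boundary of its slice $\rho=\frac12$ would be too. So would the curve $\{(c-c\log c,(c\log c)^2):0<c<1\}$. The map $(a,b)\mapsto(a-\sqrt b,\sqrt b)$ sends this curve to the graph of $-c\log c$. That graph is not semialgebraic, since the logarithm is a transcendental function. ∎

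### Proof of Theorem 4(b)

Put $R(x)=x^2(1-x)$. For a normalized path let $L_1=\int R(x)\,dy$ and $L_2=\int R(y)\,dx$. By (1),
$$\rho_{1101}=12\rho^3(1-\rho)L_1,\qquad\rho_{0010}=12\rho(1-\rho)^3L_2.$$
Write $\nu([0,x])=x+h(x)$. Integration by parts and Taylor's formula give
$$L_1=\frac1{12}-\int_0^1R'h\,dx,\qquad L_1+L_2-\frac16=\int_0^1\big((1-3x)h^2-h^3\big)\,dx.\tag{21}$$

*The point is interior.* Choose nonzero smooth functions $h_0,h_+,h_-$ with disjoint compact supports in $(0,1)$ such that
$$\int R'h_0=-1,\qquad\int R'h_\pm=0,\qquad\operatorname{supp}h_+\subset(0,\tfrac13),\qquad\operatorname{supp}h_-\subset(\tfrac13,1).$$
For small $s,t$, the function $h=sh_0+\max(t,0)h_++\max(-t,0)h_-$ defines a path. By (21),
$$L_1=\tfrac1{12}+s,\qquad L_1+L_2-\tfrac16=\chi_0(s)+\chi(t).$$
Here $\chi_0(s)=O(s^2)$, and $\chi$ is continuous with the sign of $t$ for small $t$. By the intermediate value theorem, $(L_1,L_2)$ covers a neighbourhood of $(\frac1{12},\frac1{12})$. Since $\rho$ can be chosen independently of the path, $(\frac12,\frac1{16},\frac1{16})$ is interior to $\mathcal E_W$.

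*The entropy is not differentiable.* Let $f$ have densities $(\frac12,\frac1{16}+\eta,\frac1{16}+\eta)$. Then $L_1+L_2-\frac16=\frac83\eta$. Also $|h|\le1$ and
$$\|h\|_\infty\le\sup_t|y(t)-x(t)|\le4\|f-\tfrac12\|_2.$$
Using (21) and $S(u)\le\log2-2(u-\frac12)^2$, we get
$$\tfrac83|\eta|\le3\|h\|_\infty^2\le48\|f-\tfrac12\|_2^2\le24\big(\log2-\operatorname{Ent}(f)\big).$$
So the maximal entropy is at most $\log2-|\eta|/9$. It equals $\log2$ at $\eta=0$, and therefore it is not differentiable there.

*The maximizer is not unique.* The involution $f\mapsto1-f$ preserves the entropy and these three constraints. Its only fixed point is $f\equiv\frac12$, which violates the constraints when $\eta\ne0$. So the maximizers come in distinct pairs. ∎
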